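\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}

\title[Embedding theorems without the finite type condition]{Embedding theorems for subshifts over amenable groups without the finite type condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{intro-main}{Theorem~\ref{thm:main}}
\newtheorem*{intro-threshold}{Theorem~\ref{thm:threshold}}
\newtheorem*{intro-dichotomy}{Theorem~\ref{thm:dichotomy}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\A}{\mathcal A}
\newcommand{\CC}{\mathcal C}
\renewcommand{\P}{\mathcal P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ud}{\overline{d}}
\newcommand{\hY}{\widehat Y}
\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\begin{abstract}
Bland's embedding theorem over amenable groups places a strongly aperiodic subshift $X$ inside any faithful, strongly irreducible shift of finite type $Y$ of larger entropy which receives a homomorphism from $X$. We study targets which are not of finite type. The theorem remains true whenever the gluing in $Y$ can be performed by block codes, and the embedding can be routed through a prescribed factor map. For an arbitrary subshift $Y$, we determine the exact entropy threshold below which all strongly aperiodic subshifts embed into $Y$. Finally, strong irreducibility alone suffices over locally virtually cyclic groups, whereas over a group containing $\Z^2$ it fails for every $X$ of positive entropy, even among targets with a fixed point.
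\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a countably infinite amenable group. Which subshifts $Y$ over $G$ contain a copy of every strongly aperiodic subshift $X$ with $h(X)<h(Y)$, or at least of every such $X$ that admits a homomorphism to $Y$? For $G=\Z$, Krieger \cite{krieger} showed that mixing shifts of finite type (SFTs) do. Lightwood \cite{lightwood,lightwood2} obtained analogues over $\Z^d$. Bland \cite{bland} proved the following for groups with the comparison property: if $Y$ is a strongly irreducible SFT with no global period, $X$ is strongly aperiodic, $h(X)<h(Y)$, and there is a homomorphism $X\to Y$, then $X$ embeds into $Y$.

Several of these hypotheses have been revisited. Glasner and Liu \cite{glasner-liu} proved that every countable amenable group has the comparison property. Bland and McGoff \cite{bland-mcgoff} constructed the homomorphism when $Y$ has the finite extension property and $G$ is locally of polynomial growth. Meyerovitch \cite{meyerovitch} allowed periodic points in $X$ when $G$ is abelian and $Y$ has the map extension property. In all of these results the target is an SFT, and this is the hypothesis we address.

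Call a subshift \emph{continuously irreducible} if an allowed pattern can be written into its points, at any well separated set of locations, by a block code (Definition~\ref{def:ci}). Strongly irreducible SFTs have this property. So do the \emph{contractible} subshifts of Poirier and Salo \cite{poirier-salo}, which need not be of finite type. Our main embedding theorem is the following.

\begin{intro-main}
Let $\hY$ be a continuously irreducible subshift over $G$ and let $\pi:\hY\to Y$ be a factor map onto a subshift with no global period. Let $X$ be a nonempty strongly aperiodic subshift which admits a homomorphism to $\hY$. If $h(X)<h(Y)$, then there is a homomorphism $\psi:X\to\hY$ such that $\pi\circ\psi$ embeds $X$ into $Y$.
\end{intro-main}

Bland's theorem is the case where $\hY$ is an SFT and $\pi$ is the identity. The new targets include contractible subshifts and sofic shifts with a strongly irreducible SFT cover. For example, if the image of a cellular automaton has no global period, then it contains a copy of every strongly aperiodic subshift of smaller entropy. When $G=\Z$ and $\hY$ is a mixing SFT, embedding through a factor map is due to MacDonald \cite{macdonald}, who also treats periodic points.

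The theorem has a converse which involves no assumption on $Y$ at all. Let $u(Y)$ be the supremum of the numbers $c\ge0$ such that every nonempty strongly aperiodic subshift of entropy less than $c$ embeds into $Y$. Call a subshift \emph{chromatic} if it is a factor of a shift of proper colorings with more colors than neighbors (Definition~\ref{def:chromatic}).

\begin{intro-threshold}
For every subshift $Y$ over $G$,
\[
u(Y)=\sup\{h(Z): Z\subset Y\text{ is chromatic and has no global period}\},
\]
where $\sup\varnothing=0$.
\end{intro-threshold}

A subshift with a fixed point receives a homomorphism from every $X$. Among such subshifts, the formula therefore identifies exactly those which satisfy the conclusion of Bland's theorem.

It remains to ask whether ``SFT'' may simply be replaced by ``subshift'' in that theorem. The answer depends on the group.

\begin{intro-dichotomy}
\leavevmode
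\begin{enumerate}
\item Suppose every finitely generated subgroup of $G$ is virtually cyclic. Then $u(Y)=h(Y)$ for every strongly irreducible subshift $Y$ with no global period.
\item Suppose $G$ contains $\Z^2$. For every subshift $X$ of positive entropy, there are strongly irreducible subshifts $Y$ of arbitrarily large entropy, with a fixed point and no global period, into which $X$ does not embed.
\end{enumerate}
\end{intro-dichotomy}

A virtually polycyclic group is virtually cyclic or contains $\Z^2$. So if $G$ is abelian, nilpotent, or more generally locally virtually polycyclic, the finite type hypothesis can be deleted from Bland's theorem if and only if $G$ does not contain $\Z^2$.

Our proofs draw on several earlier ideas. Coding on tiles and announcing the tiles by markers is the scheme of \cite{krieger,lightwood,bland}, and we use comparison as in \cite{downarowicz-zhang,bland}. The additional requirement here is that the code be readable whatever symbols appear between the patterns we write. The converse in Theorem~\ref{thm:threshold} is a genericity argument in the spirit of \cite{frisch-tamuz,bernshteyn}, and it removes periods by a device of Gao, Jackson and Seward \cite{gjs}. Theorem~\ref{thm:dichotomy}(1) adapts Bertrand's construction of a synchronizing word \cite{bertrand}. The closest antecedent of part (2) is Hochman's strongly irreducible $\Z^2$-subshift without periodic points \cite{hochman}. From it we take the idea of defining a subshift by certificates whose witnesses can be moved into the gluing region.

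We collect background on subshifts, colorings and tilings in \S2. In \S3 we introduce the targets, construct markers, and prove the three theorems in the order stated. In \S4 we describe the cases which our methods leave open.

\section{Preliminaries}

\subsection{Amenable groups}

Throughout, $G$ is a countably infinite amenable group with identity $e$. For a finite set $K\ni e$, a nonempty finite set $S$ is \emph{$(K,\varepsilon)$-invariant} if $|KS\setminus S|<\varepsilon|S|$. We fix a left F\o lner sequence $(F_n)$ and put
\[
\ud(U)=\limsup_n \frac{|U\cap F_n|}{|F_n|}\qquad(U\subset G).
\]
Then $\ud(SU)\le|S|\,\ud(U)$ for every finite $S$.

A set $C$, possibly finite or empty, is \emph{$L$-separated} if the sets $Lc$, $c\in C$, are pairwise disjoint. In that case $\ud(C)\le1/|L|$. If $C$ is maximal among the $L$-separated subsets of $I$, then $I\subset L^{-1}LC$.

\subsection{Shifts and subshifts}

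We use the notation of \cite{bland}. For a finite alphabet $\A$, the shift on $\A^G$ is given by $\sigma^g(x)(h)=x(hg)$, and a \emph{subshift} is a closed invariant set. The restriction of $x$ to $S$ is written $x(S)$, and $\P(S,X)=\{x(S):x\in X\}$. A pattern $p$ of shape $S$ \emph{appears} in $x$ \emph{at} $g$ if $\sigma^g(x)(S)=p$. A subshift is \emph{strongly aperiodic} if the action on it is free, and has \emph{no global period} if the action is faithful.

A \emph{homomorphism}, or \emph{block code}, is a continuous shift-commuting map. We identify subsets of $G$ with their indicator functions, so that sets may be inputs and outputs of block codes. The $L$-separated sets form a subshift $W(L)\subset\{0,1\}^G$.

The entropy $h(X)$ is the limit of $|S|^{-1}\log|\P(S,X)|$ as $S$ becomes more and more invariant. If $X_n$ decreases to $X$, then $h(X_n)\to h(X)$. See \cite{kerr-li,bmp} for these standard facts.

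\begin{definition}[Strong irreducibility]
A subshift $Y$ is \emph{strongly irreducible} with \emph{parameter} $K$, a finite set containing $e$, if for all $y_1,y_2\in Y$ and all finite $S$, some point of $Y$ agrees with $y_1$ on $S$ and with $y_2$ off $KS$.
\end{definition}

By compactness, $S$ may be taken infinite. Likewise, allowed patterns can be written simultaneously on any sets $S_ic_i$ for which the sets $KS_ic_i$ are pairwise disjoint, with no change outside the latter sets.

We say that a subshift $Z'\subset Z$ is \emph{$\delta$-close} to $Z$ if there is a set $U$ with $\ud(U)<\delta$ such that every point of $Z$ agrees off $U$ with some point of $Z'$.

\begin{lemma}\label{lem:close}
Let $Z'$ be $\delta$-close to $Z\subset\A^G$, where $\delta\le1/2$. Then $h(Z')\ge h(Z)-\delta\log|\A|$, and $\P(S,Z')=\P(S,Z)$ whenever $|S|\le1/\delta$. If $Z$ has no global period, then neither does $Z'$.
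\end{lemma}

\begin{proof}
The first claim follows from $|\P(F_n,Z)|\le|\P(F_n,Z')|\,|\A|^{|U\cap F_n|}$. If $|S|\le1/\delta$, then $\ud(S^{-1}U)<1$, so some translate $Sg$ misses $U$. This gives the second claim. The third follows from the second with $|S|=2$.
\end{proof}

\subsection{Colorings}

\begin{definition}[Chromatic subshifts]\label{def:chromatic}
For a finite symmetric set $F\not\ni e$ and an integer $q>|F|$, the \emph{coloring shift} $\Col(F,q)$ consists of the $\chi\in\{1,\dots,q\}^G$ with $\chi(fg)\ne\chi(g)$ for all $f\in F$ and $g\in G$. A subshift is \emph{chromatic} if it is a factor of a coloring shift.
\end{definition}

Every proper partial coloring extends greedily, so coloring shifts are nonempty strongly irreducible SFTs. Taking $F=\varnothing$ gives the full shifts.

\begin{lemma}\label{lem:color}
\leavevmode
\begin{enumerate}
\item Every strongly aperiodic subshift admits a homomorphism to every coloring shift.
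\item A finite product of chromatic subshifts is chromatic.
\item If $F\supset L^{-1}L\setminus\{e\}$, there is a block code which, given $\chi\in\Col(F,q)$, a set $I$, and an $L$-separated set $B_0\subset I$, extends $B_0$ to a maximal $L$-separated subset of $I$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each construction visits finitely many color classes in turn.

(1) By compactness there is a finite $S$ with $\sigma^f(x)(S)\ne x(S)$ for all points $x$ and all $f\in F$. So $g\mapsto\sigma^g(x)(S)$ is a proper coloring. Visit its classes, giving each site the least color in $\{1,\dots,q\}$ not yet given to a neighbor.

(2) Regard $\Col(F_1,q_1)\times\Col(F_2,q_2)$ as a subset of $\Col(F_1\cup F_2,q_1q_2)$, whose colors are pairs. Given a point of the latter, visit its classes. For $i=1,2$, let a site keep its $i$th coordinate unless a previously visited $F_i$-neighbor has received that value, in which case it receives the least available value. This block code retracts onto the product.

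(3) Visit the classes of $\chi$, adding each site of $I$ whose addition preserves $L$-separation.
\end{proof}

\subsection{Tilings and the comparison property}

We quote two results. The first is \cite[Theorem~1(i)]{glasner-liu}; for groups locally of subexponential growth it was proved in \cite{downarowicz-zhang}. Given the first, the second is \cite[Theorem~6.3]{downarowicz-zhang}.

\begin{theorem}\label{thm:comparison}
Let $A,B$ be clopen subsets of a subshift over $G$ with $\mu(A)<\mu(B)$ for every invariant probability measure $\mu$. Then there are a finite clopen partition $A=\bigsqcup_iA_i$ and elements $g_i\in G$ such that the sets $\sigma^{g_i}A_i$ are disjoint subsets of $B$.
\end{theorem}

\begin{theorem}\label{thm:tilings}
Let $X$ be strongly aperiodic. For every $(K,\varepsilon)$ there are finitely many $(K,\varepsilon)$-invariant shapes $\Sigma$ and block codes $x\mapsto C_\Sigma(x)\subset G$ such that, for each $x\in X$, the sets $\Sigma c$ with $c\in C_\Sigma(x)$ partition $G$.
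\end{theorem}

The number of shapes here is not controlled. We therefore pass to tiles which can be read off from a sparse set with only two labels.

\begin{lemma}\label{lem:packing}
Let $X$ be strongly aperiodic, let $L$ and $K'$ be finite sets containing $e$ with $K'$ symmetric, let $J=L^{-1}L$, and let $0<\varepsilon<1/(|J|+1)$. There are a finite family $\CC$ of finite sets and a homomorphism $x\mapsto t_x\in\{0,1,2\}^G$ with the following properties.
\begin{enumerate}
\item Each $C\in\CC$ is $L$-separated, and $JC$ is $(K',\varepsilon)$-invariant.
\item The set $\supp t_x=\{g:t_x(g)\neq0\}$ is $L$-separated. A block code applied to $t_x$ partitions it into sets $Cc$ with $C\in\CC$, and the \emph{tiles} $JCc$ are pairwise disjoint.
\item A block code applied to $t_x$ specifies an injection $\iota$ from the complement of the tiles into $\supp t_x$, by giving $\iota(g)g^{-1}$ at $g$.
\end{enumerate}
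\end{lemma}

\begin{proof}
Take a tiling from Theorem~\ref{thm:tilings}, and for a shape $\Sigma$ let $I=\{s:K'Js\subset\Sigma\}$. We choose the shapes so invariant that $(1+|K'|/\varepsilon)|\Sigma\setminus I|\le\varepsilon|\Sigma|$.

Fix a maximal $L$-separated set $V\subset I$, so that $I\subset JV$. Join $c,c'\in V$ when $c'\in JK'Jc$. Distinct components $C,C'$ of this graph satisfy $K'JC\cap JC'=\varnothing$. Hence $K'JC\setminus JC\subset\Sigma\setminus I$, and each site lies in $K'JC$ for at most $|K'|$ components. Therefore
\[
\sum_C|K'JC\setminus JC|\le|K'|\,|\Sigma\setminus I|.
\]
Discard the components for which $JC$ is not $(K',\varepsilon)$-invariant. The discarded sets $JC$ have total size at most $|K'||\Sigma\setminus I|/\varepsilon$, so the remaining ones cover all but at most $\varepsilon|\Sigma|$ sites of $\Sigma$. In each remaining component label one element $2$ and the others $1$. Let $\CC$ consist of these components, translated so that the label $2$ is at $e$.

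Define $t_x$ by copying the labels into every $\Sigma c$. Labeled sites in different sets $\Sigma c$ are never joined. So the components of $\supp t_x$ are the copies of the chosen components, which proves (1) and (2).

Each $\Sigma c$ has at most $\varepsilon|\Sigma|$ uncovered sites and at least $(1-\varepsilon)|\Sigma|/|J|>\varepsilon|\Sigma|$ labeled sites. Every invariant measure on the subshift $\{t_x:x\in X\}$ lifts to $X$, and hence gives less mass to $A=\{e\text{ is uncovered}\}$ than to $B=\{e\text{ is labeled}\}$. Apply Theorem~\ref{thm:comparison}, and put $\iota(g)=g_ig$ when $\sigma^gt_x\in A_i$. If $\iota(g)=\iota(g')$, then the two indices agree because the sets $\sigma^{g_i}A_i$ are disjoint, and so $g=g'$.
\end{proof}

\section{Theorems}

\subsection{Target system}

\begin{definition}\label{def:ci}
A subshift $Y$ is \emph{continuously irreducible} with parameter $K$, a finite set containing $e$, if for every finite $S$ and every $p\in\P(S,Y)$ there is a homomorphism
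\[
\Gamma_p:Y\times W(KS)\to Y
\]
such that $p$ appears in $\Gamma_p(y,C)$ at every $c\in C$, and $\Gamma_p(y,C)$ agrees with $y$ off $KSC$.
\end{definition}

Without the requirement that $\Gamma_p$ be a homomorphism, this is strong irreducibility. No bound is placed on the coding window of $\Gamma_p$.

Following \cite{poirier-salo}, $Y$ is \emph{contractible} if there is a homomorphism $\Xi:\{0,1\}^G\times Y\times Y\to Y$ with $\Xi(\varnothing,y,y')=y$ and $\Xi(G,y,y')=y'$. An example which is not of finite type is the shift of subsets of $\Z^2$ containing no cycle of the grid.

\begin{lemma}\label{lem:examples}
Strongly irreducible SFTs and contractible subshifts are continuously irreducible.
\end{lemma}

\begin{proof}
Let a symmetric set $D$ be both a parameter of strong irreducibility for $Y$ and the shape of its forbidden patterns. For each $w\in\P(D^3S,Y)$, fix $w'\in\P(D^3S,Y)$ which equals $p$ on $S$ and $w$ off $DS$. Let $\Gamma_p$ replace $w$ by $w'$ at each $c\in C$. A translate $Dg$ which meets $DSc$ lies in $D^3Sc$, so no forbidden pattern is created. Thus $K=D^3$ works.

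Now let $Y$ be contractible, and let $D\ni e$ be a symmetric coding window for $\Xi$. The point $\Xi(DS,y,y')$ agrees with $y'$ on $S$ and with $y$ off $D^2S$, so $Y$ is strongly irreducible with parameter $D^2$. Extend $p$ to $p'\in\P(D^3S,Y)$. For $C\in W(D^5S)$ there is $y'\in Y$ in which $p'$ appears at every $c\in C$. Put $\Gamma_p(y,C)=\Xi(DSC,y,y')$. This point depends on $y'$ only through $y'(D^3SC)$, which is determined locally by $C$. Thus $\Gamma_p$ is a homomorphism, and $K=D^5$ works.
\end{proof}

\begin{lemma}\label{lem:write}
Let $\hY$ be continuously irreducible and let $\pi:\hY\to Y$ be a factor map. There is a finite set $K\ni e$ such that, for any patterns $p_i\in\P(S_i,Y)$, $1\le i\le n$, some block code does the following. It takes $\hat y\in\hY$ and sets $C_1,\dots,C_n$ for which the sets $KS_ic$, $c\in C_i$, are all pairwise disjoint. It returns $\hat y'\in\hY$ such that $p_i$ appears in $\pi(\hat y')$ at each $c\in C_i$, and $\pi(\hat y')=\pi(\hat y)$ off $\bigcup_iKS_iC_i$. In particular, $Y$ is strongly irreducible.
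\end{lemma}

\begin{proof}
Let $\widehat K$ be a parameter for $\hY$, let $D\ni e$ be a coding window for $\pi$, and put $K=D^{-1}\widehat KD$. Lift $p_i$ to $\hat p_i\in\P(DS_i,\hY)$ and apply the maps $\Gamma_{\hat p_i}(\,\cdot\,,C_i)$ one after another. By disjointness, none of them disturbs a pattern written earlier.
\end{proof}

\subsection{Marker patterns}

The following lemma is a variant of the marker constructions in \cite[\S3.2]{bland} and \cite{bcr}.

\begin{lemma}\label{lem:markers}
Let $Y$ be strongly irreducible, with positive entropy and no global period. There are $y_0,y_1,y_2\in Y$ and a finite set $M_0$ such that, for every finite $M\supset M_0$, the pattern $y_i(M)$ appears in $y_j$ at $g$ only when $i=j$ and $g=e$.
\end{lemma}

\begin{proof}
Let $K$ be a symmetric parameter for $Y$. We first find a point which omits an allowed pattern. Choose $S$ with $|\P(S,Y)|>|KS|^2$, put $J=(KS)^{-1}KS$, and fix $y'\in Y$. Some $p\in\P(S,Y)$ appears in $y'$ at no site of $J$. Choose $y_*\in Y$ in which $p$ appears at every site of a maximal $KS$-separated set, and hence somewhere in every $Jg$. Then the pattern $a=y'(SJ)$ does not appear in $y_*$.

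Choose a finite $Q\supset SJ\cup\{e\}$ such that, for every $k\in K\setminus\{e\}$, some point of $Y$ takes different values at two sites $s,sk\in Q$. A \emph{move at $h$} replaces a point of $Y$ by one which agrees with it off $KQh$. A move at $h$ can make $a$ appear at $h$. Alternatively, given $g\ne e$, it can produce two sites $s',s'g$ with different symbols. Indeed, if $hgh^{-1}\in K$, we write the corresponding pattern on $Qh$. Otherwise $hg\notin Kh$, and we write at $h$ a symbol different from the one at $hg$.

A move at $h$ affects the appearances of $a$ only in $Ph$, where $P=Q^{-1}KQ$. Fix $k\notin P^2$. Starting from $y_*$, make $a$ appear at $e$ and at $k$ by two moves. Call $g$ \emph{double} if $a$ appears at both $g$ and $kg$. The present set $\Delta$ of double sites is finite and contains $e$.

If a later move at $h$ makes a new site $g$ double, then exactly one of $g,kg$ lies in $Ph$, and the other is one of the finitely many earlier appearances of $a$. So at each stage, for all but finitely many $h$, a move at $h$ creates no double site and preserves any prescribed finite set of coordinates. By finitely many such moves, each preserving what has been achieved, we destroy every period in $\Delta\setminus\{e\}$ and add as many appearances of $a$ as we wish. Any period of the resulting point is double, so it has trivial stabilizer.

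Choose three such points $y_0,y_1,y_2$ with different numbers of appearances of $a$. Then $\sigma^gy_j\ne y_i$ unless $i=j$ and $g=e$. If $M\supset Q$, then $y_i(M)$ can appear in $y_j$ only at the finitely many sites where $a$ does. A large enough $M_0$ excludes all the unwanted ones.
\end{proof}

We cannot keep marker patterns from appearing by accident in the regions we do not control. Instead, we use $y_0(M)$ as a \emph{blocker} which invalidates every marker near it. With $Y$ as above, let $M\supset M_0\cup\{e\}$ and $N\supset M^4$ be any finite symmetric sets, and put
\[
\Omega=N^5,\qquad\Omega^\circ=\{s:M^3s\subset\Omega\}\supset N^4.
\]
Let $t\in\{0,1,2\}^G$ have $N^6$-separated support $C$, and let $B$ be a maximal $N$-separated subset of $G\setminus\Omega C$. A configuration $z$ \emph{displays} $(t,B)$ if $y_0(M)$ appears in $z$ at each $b\in B$ and $y_{t(c)}(\Omega^\circ)$ appears in $z$ at each $c\in C$.

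\begin{lemma}\label{lem:sync}
The sets $M^2b$ $(b\in B)$ and $M\Omega^\circ c$ $(c\in C)$ are pairwise disjoint. If $z$ displays $(t,B)$ and $i\in\{1,2\}$, then $t(g)=i$ if and only if $y_i(M)$ appears in $z$ at $g$ and $y_0(M)$ appears in $z$ at no site of $N^3g$.
\end{lemma}

\begin{proof}
Two sets of the same kind are disjoint by separation. If $M^2b$ met $M\Omega^\circ c$, we would have $b\in\Omega c$.

If $t(g)=i$, then $\sigma^gz$ agrees with $y_i$ on $MN^3\subset\Omega^\circ$, and the condition follows from Lemma~\ref{lem:markers}.

Conversely, suppose $g$ satisfies the condition. Since $G\setminus\Omega C\subset N^2B$ and $B$ misses $N^3g$, we have $M^4g\subset\Omega C$. Say $g\in\Omega c$. Then $M^4g\subset N^6c$, so $M^4g\subset\Omega c$ by separation. Hence $Mg\subset\Omega^\circ c$, and $y_i(M)$ appears in $y_{t(c)}$ at $gc^{-1}$. It follows that $g=c$ and $t(c)=i$.
\end{proof}

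\subsection{Main result}

The image of a point $x$ will carry three kinds of patterns. Markers and blockers make the tiles of Lemma~\ref{lem:packing} readable. A third pattern, which fills most of each tile, records $x$ on that tile and on the uncovered sites assigned to it.

\begin{theorem}\label{thm:main}
Let $\hY$ be a continuously irreducible subshift over $G$ and let $\pi:\hY\to Y$ be a factor map onto a subshift with no global period. Let $X$ be a nonempty strongly aperiodic subshift which admits a homomorphism to $\hY$. If $h(X)<h(Y)$, then there is a homomorphism $\psi:X\to\hY$ such that $\pi\circ\psi$ embeds $X$ into $Y$.
\end{theorem}

\begin{proof}
Let $\A_X,\A_Y$ be the alphabets and let $\phi:X\to\hY$ be a homomorphism. Choose $\gamma\in(0,1/3)$ with
\[
\gamma\,(2+\log|\A_X|+3\log|\A_Y|)\le h(Y)-h(X).
\]
Take $K$ from Lemma~\ref{lem:write}. Choose $M,N,\Omega$ as for Lemma~\ref{lem:sync}, with $K\subset M$ and $|M^3|\le\gamma|N|$. Choose $L\supset N^6$ with $|M^3||\Omega|\le\gamma|L|$, and put $J=L^{-1}L$. Apply Lemma~\ref{lem:packing} with $(K',\varepsilon)$ such that every $S=JC$, $C\in\CC$, satisfies
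\[
|M^3||N||NS\setminus S|\le\gamma|S|,\quad|\P(S,X)|\le e^{(h(X)+\gamma)|S|},\quad|\P(S,Y)|\ge e^{(h(Y)-\gamma)|S|}.
\]

For $C\in\CC$ and $S=JC$, let
\[
I_C=\{s:Ns\subset S\}\setminus\Omega C.
\]
Fix a maximal $N$-separated set $B_C\subset I_C$, and let $E_C=\{s:M^3s\subset I_C\setminus B_C\}$. We have $|C|\le|S|/|L|$ and $|B_C|\le|S|/|N|$. Also $S\setminus E_C\subset M^3(S\setminus I_C)\cup M^3B_C$, so
\[
|S\setminus E_C|\le|M^3|\big(|N||NS\setminus S|+|\Omega||C|+|B_C|\big)\le3\gamma|S|.
\]
Since $|C|\le\gamma|S|$, the choice of $\gamma$ gives
\[
|\P(E_C,Y)|\ge|\P(S,Y)|\,|\A_Y|^{-3\gamma|S|}\ge|\P(S,X)|\,|\A_X|^{|C|}.
\]
Fix an injection $\Psi_C:\P(S,X)\times\A_X^C\to\P(E_C,Y)$.

Let $x\in X$. Since $\Omega\subset J$ and the tiles $JCc$ are disjoint, the union of the sets $B_Cc$ is an $N$-separated subset of $G\setminus\Omega\supp t_x$. By Lemma~\ref{lem:color}(1) and (3), a block code extends it to a maximal such subset $B_x$. The maximality of $B_C$ gives $B_x\cap I_Cc=B_Cc$ for every tile.

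For a tile $JCc$, define $m_c\in\A_X^C$ by letting $m_c(s)=x(\iota^{-1}(sc))$ if $sc$ is in the range of $\iota$, and letting $m_c(s)$ be a fixed symbol otherwise. We prescribe the following patterns:
\begin{enumerate}
\item $y_0(M)$ at each $b\in B_x$;
\item $y_{t_x(g)}(\Omega^\circ)$ at each $g\in\supp t_x$;
\item $\Psi_C(\sigma^c(x)(JC),m_c)$ at $c$, for each tile $JCc$.
\end{enumerate}
Only finitely many patterns are involved, and the locations of each are given by a block code on $X$.

We check the disjointness needed for Lemma~\ref{lem:write}, recalling that $K\subset M$. For the first two kinds it is part of Lemma~\ref{lem:sync}. A set $ME_Cc$ lies in $I_Cc$, so it misses the other tiles and $\Omega\supp t_x$. If it met $M^2b$ with $b\in B_x$, then $b\in M^3E_Cc\subset(I_C\setminus B_C)c$, which is impossible. Let $\psi(x)$ be obtained from $\phi(x)$ by writing the prescribed patterns with Lemma~\ref{lem:write}. Then $\psi$ is a homomorphism.

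The point $z=\pi(\psi(x))$ displays $(t_x,B_x)$. By Lemma~\ref{lem:sync} it determines $t_x$, and hence the tiles and $\iota$. Since $\Psi_C$ is injective, $z$ then determines $x$ on every tile, as well as every $m_c$. The $m_c$ and $\iota$ determine $x$ off the tiles. Thus $\pi\circ\psi$ is injective.
\end{proof}

\subsection{Arbitrary targets}

To reverse Theorem~\ref{thm:main}, we approximate chromatic subshifts from within while removing their periods one at a time.

\begin{lemma}\label{lem:approx}
Let $Z$ be chromatic, with positive entropy and no global period. For every $g\ne e$ and $\delta>0$, there is a chromatic subshift $Z'$ which is $\delta$-close to $Z$ and has no point fixed by $\sigma^g$.
\end{lemma}

\begin{proof}
Write $Z=\pi(\hY)$ with $\hY$ a coloring shift, and take $K$ from Lemma~\ref{lem:write}. Choose $M,N,\Omega$ for $Z$ as for Lemma~\ref{lem:sync}, with $K\subset M$, and choose $L\supset N^6$, so that
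\[
|M^2|/|N|+|\Omega|/|L|<\delta.
\]
Choose $n$ with $2^n>2(n+1)^2|L|^2$ and an $L$-separated set $D=\{e,d_1,\dots,d_n\}$ of size $n+1$. Put $J=(LD)^{-1}LD$ and $F=\{hg^{\pm1}h^{-1}:h\in J\}$. Then $|F|<2^n$.

From a suitable coloring, compute a maximal $LD$-separated set $C\subset G$. Take also $\chi\in\Col(F,2^n)$, whose colors we regard as subsets of $\{1,\dots,n\}$. For $c\in C$, put $t(c)=2$ and $t(d_ic)=1$ for $i\in\chi(c)$. Put $t=0$ elsewhere. The support of $t$ is $L$-separated.

We claim that $\sigma^gt\ne t$. By maximality there is $c\in C\cap J$. If $\sigma^gt=t$, then $cg\in C$ and $\chi(cg)=\chi(c)$. This is impossible because $cg=(cgc^{-1})c\in Fc$.

From a third coloring, compute a maximal $N$-separated set $B\subset G\setminus\Omega\supp t$. Given $\hat y\in\hY$, use Lemma~\ref{lem:write} to obtain $\hat y'$ such that $\pi(\hat y')$ displays $(t,B)$. Let $Z'$ consist of all the points $\pi(\hat y')$ so obtained. It is a factor of a product of four coloring shifts, so it is chromatic. By Lemma~\ref{lem:sync}, a period of $\pi(\hat y')$ is a period of $t$, so $\sigma^g$ fixes no point of $Z'$. Finally, fixing $(t,B)$ and varying $\hat y$ shows that $Z'$ is $\delta$-close to $Z$, with $U=M^2B\cup\Omega\supp t$.
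\end{proof}

\begin{theorem}\label{thm:threshold}
For every subshift $Y$ over $G$,
\[
u(Y)=\sup\{h(Z): Z\subset Y\text{ is chromatic and has no global period}\},
\]
where $\sup\varnothing=0$.
\end{theorem}

\begin{proof}
The inequality $\ge$ follows from Theorem~\ref{thm:main} and Lemmas~\ref{lem:color}(1) and~\ref{lem:examples}. For the converse, let $0<a<c<u(Y)$.

The subshift $W(L)$ is a factor of $\{0,1\}^G$: delete from a set every element $g$ having another element in $L^{-1}Lg$. It has no global period. Its entropy is positive, and tends to $0$ as $|L|\to\infty$ because its points have density at most $1/|L|$. Hence some Cartesian power $X_0\subset\A^G$ of some $W(L)$ is chromatic, has no global period, and satisfies $a<h(X_0)<c$.

Enumerate $G\setminus\{e\}$ as $g_1,g_2,\dots$, and the block codes $\A^G\to\A_Y^G$ as $\psi_1,\psi_2,\dots$. We construct decreasing chromatic subshifts $X_n$ with no global period and with $h(X_n)>a$, together with increasing finite sets $S_n$.

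Suppose $X_{n-1}$ is given. If $\psi_n(X_{n-1})\not\subset Y$, choose $S_n$ so large that some pattern $p\in\P(S_n,X_{n-1})$ forces $\psi_n(x)\notin Y$ whenever $x(S_n)=p$. Otherwise choose any $S_n\supset S_{n-1}$, where $S_0=\{e\}$. Lemmas~\ref{lem:approx} and~\ref{lem:close} provide $X_n\subset X_{n-1}$ as required, such that $\P(S_n,X_n)=\P(S_n,X_{n-1})$ and no point of $X_n$ is fixed by $\sigma^{g_n}$.

The intersection $X=\bigcap_nX_n$ is nonempty and strongly aperiodic. It satisfies $a\le h(X)<c$, and $\P(S_n,X)=\P(S_n,X_{n-1})$ for all $n$. Since $c<u(Y)$, some $\psi_n$ embeds $X$ into $Y$. By the choice of $S_n$, the subshift $Z=\psi_n(X_{n-1})$ must lie in $Y$. It is chromatic and contains a copy of $X$, so it has no global period and $h(Z)\ge a$.
\end{proof}

\subsection{Strongly irreducible targets}

The main step is a construction over $\Z^2$. We exclude one pattern from each of countably many subshifts. Every approximate copy of such a pattern must name a site where it is wrong, and this witness is surrounded by nested thin strips, one at each smaller scale. When two points are glued, either a strip can be kept, or the seam is long enough to offer a new one. At the smallest scale each site serves at most eight copies, so nine symbols suffice.

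\begin{theorem}\label{thm:avoid}
Let $|\A|=q\ge9$, let $\eta>0$, and let $Z_1,Z_2,\ldots\subset\A^{\Z^2}$ be subshifts of entropy at least $\eta$. There is a subshift $Y\subset\A^{\Z^2}$ which is strongly irreducible with parameter $K=\{0,\pm e_1,\pm e_2\}$, contains all constant configurations, and contains none of the $Z_k$.
\end{theorem}

\begin{proof}
\emph{Rigid patterns.} Choose $\varepsilon\in(0,1/8)$ with $\mathsf H(4\varepsilon)+4\varepsilon\log q<\eta/4$, where $\mathsf H$ is the binary entropy function. Call a pattern $p$ of shape $Q=[0,n)^2$ \emph{rigid} if, whenever $0<\|w\|_\infty\le n/2$, there are at least $4\varepsilon n^2$ sites $s\in Q\cap(Q+w)$ with $p(s)\ne p(s-w)$.

A pattern which is not rigid is determined by $w$, by its restriction to $Q\setminus(Q+w)$, and by fewer than $4\varepsilon n^2$ exceptional sites together with their symbols. The set $Q\setminus(Q+w)$ is a union of two rectangles and has at most $3n^2/4$ sites. So the number of such patterns in $Z_k$ is at most
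\[
\exp\Big(\big(\tfrac34h(Z_k)+\mathsf H(4\varepsilon)+4\varepsilon\log q+o(1)\big)n^2\Big).
\]
Hence $Z_k$ has rigid patterns for all large $n$.

\smallskip
\emph{Scales.} Fix $0<\alpha_0<\alpha_1<\dots<\varepsilon/2$. We choose integers $\ell_0=2<\ell_1<\cdots$, and call a translate of $[0,\ell_j)^2$ a \emph{$j$-box}. Put
\[
T_j=(96\ell_j)^2,\qquad\lambda_j=\ell_j+2T_j^2.
\]
Given $\ell_j$, choose $\ell_{j+1}\ge4\lambda_j$ so large that $\varepsilon\ell_{j+1}^2\ge192$, that $Z_{j+1}$ has a rigid pattern $p_{j+1}$ of shape $[0,\ell_{j+1})^2$, and that the following holds.
\begin{itemize}
\item[$(*)$] A set with density at least $\alpha_{j+1}$ in a $(j+1)$-box has density at least $\alpha_j$ in more than $T_j^2$ of the $j$-boxes inside it.
\end{itemize}
Condition $(*)$ holds for large $\ell_{j+1}$ by averaging over the $j$-boxes, because $\alpha_j<\alpha_{j+1}$.

\smallskip
\emph{Certificates.} Consider a pair $(k,v)$ with $k\ge1$ and $v\in\Z^2$. An \emph{error} of a configuration $y$ for $(k,v)$ is a site $s\in v+[0,\ell_k)^2$ with $y(s)\ne p_k(s-v)$. The pair is a \emph{$\delta$-copy} in $y$ if there are fewer than $\delta\ell_k^2$ errors. By rigidity, distinct $2\varepsilon$-copies $(k,v)$ and $(k,v')$ in one configuration satisfy
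\begin{equation}\label{eq:apart}
\|v-v'\|_\infty>\ell_k/2.
\end{equation}

A \emph{node of level $j$} consists of a square of side $2\lambda_j$, one of its four corners, and a direction, horizontal or vertical. Its \emph{strip} is the rectangle in that corner of the square with length $\lambda_j$ in that direction and width $\ell_j$. The corner and direction form the \emph{type} of the node, so there are eight types.

A \emph{chain} for $(k,v)$ is a sequence of nodes of levels $k-1,\dots,0$ with the following nesting property. Write $R_k=v+[0,\ell_k)^2$, and write $R_j$ for the strip of the node of level $j<k$. Then the square of the node of level $j$ lies in $R_{j+1}$. A family of chains is \emph{admissible} if nodes of the same level and type, in different chains, have disjoint strips.

Let $Y_m$ be the set of $y$ whose $\varepsilon$-copies $(k,v)$ with $k\le m$ can be given an admissible family of chains in which each $R_0$ contains an error of $y$ for the corresponding pair. Each pair has finitely many chains, so $Y_m$ is closed by a diagonal argument. It is also shift-invariant, and $Y_{m+1}\subset Y_m$. Put $Y=\bigcap_mY_m$.

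No $p_k$ appears in a point of $Y$, so $Z_k\not\subset Y$. By \eqref{eq:apart}, a constant configuration has no $\varepsilon$-copies, so it belongs to $Y$. By compactness, it remains to prove that every $Y_m$ is strongly irreducible with parameter $K$.

\smallskip
\emph{The two sides.} Fix $y_1,y_2\in Y_m$, with their chains, and a finite set $S$. Call $S$ \emph{side $1$}, its complement \emph{side $2$}, and $(S+K)\setminus S$ the \emph{seam}. Let $z$ equal $y_i$ on side $i$. We shall change $z$ on the seam to obtain a point of $Y_m$.

A $j$-box is \emph{$i$-heavy} if the side other than $i$ has density less than $\alpha_j$ in it. It is \emph{mixed} if it is neither $1$-heavy nor $2$-heavy. Two $j$-boxes which differ by a unit vector share at least half of their sites, so they cannot be heavy for different sides. A $(j+1)$-box is \emph{calm} if it contains at most $T_j$ mixed $j$-boxes. We claim the following.
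\begin{itemize}
\item[$(**)$] A calm $(j+1)$-box is $i$-heavy for some $i$, and all but at most $T_j^2$ of the $j$-boxes inside it are $i$-heavy.
\end{itemize}
Indeed, these $j$-boxes form a square array with more than $T_j$ rows and columns. Along a row or column with no mixed box, all boxes are heavy for the same side. Such rows and columns exist and cross one another, so the side $i$ is common to all of them. The other boxes lie in the intersection of at most $T_j$ rows with at most $T_j$ columns. Now $(*)$ shows that the large box is $i$-heavy.

\smallskip
\emph{New chains.} Call the $2\varepsilon$-copies $(k,v)$ in $z$ with $k\le m$ \emph{tasks}. A $j$-box is \emph{rich} for a task if the errors of $z$ for that task have density at least $\alpha_j$ in it. It is \emph{good} for the task if it is mixed or rich.

We construct an admissible family of chains for the tasks by descending induction on the level $j$. We arrange that every task with $k\ge j$ satisfies one of the following conditions.
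\begin{itemize}
\item[(O$_i$)] The task is an $\varepsilon$-copy in $y_i$, its rectangle $R_j$ is the one in its chain for $y_i$, and $R_j$ contains an $i$-heavy $j$-box.
\item[(N)] Its rectangle $R_j$ contains a good $j$-box.
\end{itemize}

First consider $j=k$. If $R_k$ is mixed, then (N) holds. Suppose it is $i$-heavy. If the task is an $\varepsilon$-copy in $y_i$, then (O$_i$) holds. If not, the errors of $z$ have density at least $\varepsilon-\alpha_k>\alpha_k$ in $R_k$, and (N) holds.

Once the rectangles of a level $j\ge1$ have been chosen, we have the bound
\begin{equation}\label{eq:crowd}
\text{each $j$-box meets $R_j$ for at most $48$ tasks.}
\end{equation}
By \eqref{eq:apart}, at most $16$ of these tasks have $k=j$. A strip of level $j$ which meets a $j$-box contains one of its corners, so admissibility allows at most $4\cdot8$ further tasks.

Suppose that level $j+1$ is complete. We first treat the tasks which satisfy some (O$_i$) and for which every $(j+1)$-box in $R_{j+1}$ is calm. By $(**)$ all these boxes are heavy. They are connected by unit translations, so they are all $i$-heavy. Let such a task keep its node of level $j$ from $y_i$. The square of this node lies in one of those boxes, so at most $T_j^2$ of the $j$-boxes in the square fail to be $i$-heavy. The strip contains $2T_j^2+1$ different $j$-boxes, so (O$_i$) holds at level $j$.

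Nodes kept from the same $y_i$ respect admissibility. Suppose that a node kept from $y_1$ and a node kept from $y_2$ have the same type and intersecting strips. They differ by a translation of sup norm less than $\lambda_j$, so their squares share a square of side $\lambda_j$. This contains more than $2T_j^2$ different $j$-boxes. One of them would be both $1$-heavy and $2$-heavy, which is impossible.

We now treat the remaining tasks with $k>j$ one at a time, in any enumeration. For such a task, $R_{j+1}$ contains a $(j+1)$-box $Q$ which is rich or not calm, since by $(**)$ a mixed box is not calm. In either case, using $(*)$ in the first, $Q$ contains more than $T_j=(96\ell_j)^2$ good $j$-boxes. After exchanging the axes if necessary, these occur at more than $96\ell_j$ different heights.

By \eqref{eq:crowd}, at most $48$ of the strips of level $j$ chosen so far meet $Q$. A horizontal strip shares a row with $j$-boxes at only $2\ell_j-1$ heights. So some good $j$-box in $Q$ shares no row with any horizontal strip among them. Since $\ell_{j+1}\ge4\lambda_j$, this box sits in a corner of a square of side $2\lambda_j$ contained in $Q$. Give the task the horizontal node with this square and corner. Admissibility is preserved and (N) holds at level $j$. This completes the induction.

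\smallskip
\emph{Witnesses.} For each task we choose a site of $R_0$, its \emph{witness}. If $R_0$ meets both sides, then it contains a site of the seam, and we choose that site. Otherwise $R_0$ contains an error of $z$, which we choose. Indeed, under (O$_i$) we then have $z=y_i$ on $R_0$, and under (N) the good box must be rich.

By admissibility, a site is the witness of at most eight tasks. Since $q\ge9$, at each witness on the seam we may put a symbol which is an error for all of its tasks. Let $y$ be the resulting configuration. It agrees with $z$ off the seam, and every witness is an error of $y$ for its task.

By \eqref{eq:crowd}, each $1$-box contains at most $48$ witnesses. So for $k\ge1$, the configurations $y$ and $z$ differ at no more than $48(2\ell_k/\ell_1)^2\le\varepsilon\ell_k^2$ sites of any $k$-box. Every $\varepsilon$-copy in $y$ with $k\le m$ is therefore a task, and the new chains show that $y\in Y_m$.
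\end{proof}

\begin{theorem}\label{thm:dichotomy}
\leavevmode
\begin{enumerate}
\item Suppose every finitely generated subgroup of $G$ is virtually cyclic. Then $u(Y)=h(Y)$ for every strongly irreducible subshift $Y$ with no global period.
\item Suppose $G$ contains $\Z^2$. For every subshift $X$ of positive entropy, there are strongly irreducible subshifts $Y$ of arbitrarily large entropy, with a fixed point and no global period, into which $X$ does not embed.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) By Theorem~\ref{thm:threshold} and Lemma~\ref{lem:close}, it suffices to find, for each $\delta>0$, a chromatic subshift which is $\delta$-close to $Y$. Let $K$ be a symmetric parameter and let $H=\langle K\rangle$. Since $KHg=Hg$, a configuration lies in $Y$ as soon as it agrees with some point of $Y$ on each coset $Hg$.

If $H$ is finite, then $Y$ itself is chromatic. Indeed, a coloring selects one site $c$ in each coset, and a point of the full shift over $\P(H,Y)$ specifies the pattern to appear at $c$.

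Otherwise $H$ acts properly and cocompactly on $\mathbb R$ by isometries, which we write on the right. Put $\rho(h)=0\cdot h$, so that $|\rho(kh)-\rho(h)|=|\rho(k)|$. Let $D_R=\{h\in H:|\rho(h)|\le R\}$. Fix $r>0$ with $K\subset D_r$, and let $H_-=\{h:\rho(h)<-r\}$. For $y\in Y$ and $R>r$, put
\[
\mathcal E(y,R)=\{y'(D_r):y'\in Y,\ y'=y\text{ on }D_R\setminus D_r\}.
\]
Choose $(y,R)$ minimizing the size of this set, and let $p=y(D_R)$.

Suppose $p$ appears at $e$ in both $y_1,y_2\in Y$. We claim that the configuration $z$ equal to $y_1$ on $H_-$ and to $y_2$ elsewhere lies in $Y$. Since $KH_-\subset H_-\cup D_r$, some $y_3\in Y$ agrees with $z$ off $D_r$. For $R'\ge R$ we have $\mathcal E(y_3,R')\subset\mathcal E(y,R)$, and minimality forces equality. So $z$ agrees on every $D_{R'}$ with a point of $Y$, which proves the claim. Thus two points may be spliced, within a coset, at any common appearance of $p$.

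Take $L=D_{R'}$ with $R'\ge2R+r$ and $|KD_R|<\delta|L|$. Let $C$ be a maximal $L$-separated subset of $G$. Give each coset $Hg$ the coordinate $hg\mapsto\rho(h)$, which is well defined up to an isometry. Consecutive points $c,c'$ of $C$ in a coset are more than $R'$ and at most $4R'+r$ apart. Call the set of sites between them, outside $D_Rc\cup D_Rc'$, a \emph{gap}. Call a pattern on this gap a \emph{filling} if it occurs in a point of $Y$ in which $p$ appears at $c$ and $c'$.

Let $Y_C$ be the set of points of $Y$ in which $p$ appears at all $c\in C$. Every point of $Y$ agrees off $KD_RC$ with a point of $Y_C$. By splicing twice, we can replace the filling of any one gap by any other. As $Y$ is closed, $Y_C$ consists of all independent choices of fillings.

Now compute $C$ from a coloring in which consecutive points of $C$ always have different colors. Assign each gap to its endpoint of smaller color. There are finitely many gaps up to translation, so a symbol of a large full shift at that endpoint can specify the fillings of the gaps assigned to it. The union of the resulting sets $Y_C$ is thus a chromatic subshift, and it is $\delta$-close to $Y$.

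\smallskip
(2) Let $H\le G$ be a copy of $\Z^2$, and let $\A$ have $q\ge9$ symbols. There are at most countably many embeddings $\psi_k:X\to\A^G$. If there are none, take $Y=\A^G$. Otherwise let $Z_k=\{z(H):z\in\psi_k(X)\}$, a subshift over $H$.

Let $Q\subset H$ be a square, and tile each coset $Hg$ by translates of $Q$. At most $|QQ^{-1}F_n|/|Q|$ of these tiles meet $F_n$. Hence $h(X)=h(\psi_k(X))\le|Q|^{-1}\log|\P(Q,Z_k)|$, and so $h(Z_k)\ge h(X)$.

Let $Y'$ be given by Theorem~\ref{thm:avoid} with $\eta=h(X)$, and put
\[
Y=\{y\in\A^G:\sigma^g(y)(H)\in Y'\text{ for all }g\in G\}.
\]
No $\psi_k(X)$ lies in $Y$, so $X$ does not embed into $Y$. The subshift $Y$ contains the constants and, by gluing in each coset separately, is strongly irreducible with the parameter $K$ of Theorem~\ref{thm:avoid}. Symbols may be prescribed freely on one parity class of each coset, so $h(Y)\ge\frac12\log q$, and $q$ is arbitrary. Finally, any global period must lie in $K$, which contains no nontrivial subgroup.
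\end{proof}

\section{Discussion}

What survives for a general strongly irreducible target $Y$ with no global period? In the proof of Theorem~\ref{thm:main}, continuous irreducibility and the homomorphism $\phi$ serve only to choose one point carrying the prescribed patterns. Without them, the set of all points of $Y$ which carry the patterns prescribed for some $x$ is still a subshift, and it factors onto $X$. So every strongly aperiodic $X$ with $h(X)<h(Y)$ is a factor of a subshift of $Y$. Theorem~\ref{thm:dichotomy}(2) shows that such a factor map cannot always be made injective.

For which groups can finite type be dropped? Theorem~\ref{thm:dichotomy} says nothing about groups which are not locally virtually cyclic and do not contain $\Z^2$, such as the lamplighter group and the Grigorchuk group. We expect counterexamples over these groups too, but our proof depends on the bounded overlap of rectangles in the plane.

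Can a single strongly aperiodic $X$ over $\Z^2$ embed into every nontrivial strongly irreducible subshift with a fixed point? By Theorem~\ref{thm:dichotomy}(2) it would have zero entropy. We have not excluded that case, since the rigid patterns in Theorem~\ref{thm:avoid} require a uniform lower bound on entropy.

Finally, does Bland's theorem hold for every strongly irreducible sofic shift? Theorem~\ref{thm:main} applies when the given homomorphism lifts to a strongly irreducible SFT cover, and we do not know whether such a lift is needed.

\end{document}
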